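\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem{algo}{Algorithm}
\def\EE{\mathbb E}
\def\PP{\mathbb P}
\def\RR{\mathbb R}
\def\One{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{\textbf{Inference for Arbitrary Break Hypotheses in High-Dimensional Time Series via a Gaussian Transfer Theorem}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that statistical guarantees in Gaussian white noise carry over to high-dimensional time series with unknown dependence. The errors may be nonlinear and nonstationary. They are sub-Gaussian in every direction and have temporal dependence of polynomial order $\beta$; no cross-sectional decay is assumed. Up to a factor $\exp(C\sqrt{\log p})=p^{o(1)}$, a window of $h$ observations of $p$ series is worth $\min\{h,h^{1+\beta}/\sqrt p\}$ independent Gaussian observations with known identity covariance. This holds for testing between any two sets of jump vectors, and for estimating any bounded functional of the jump up to a constant factor in accuracy. The exponents in the effective sample size are sharp. When $p\le h^{2\beta}$, every testing problem therefore has the same minimax exponent as in white noise. A moving-window procedure extends the result to multiple breaks at unknown dates. The proof is a contraction argument in Wasserstein distance and does not approximate the distribution of any statistic.
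\end{abstract}

\section{Introduction}

When a large panel of time series undergoes a break, its existence is only the first question. An economist may ask whether the shift is large enough to matter, an epidemiologist whether it is confined to one region, and a neuroscientist which sites took part. For independent Gaussian errors with known variance, these are problems in the Gaussian sequence model. There is an extensive minimax theory for detection (Ingster and Suslina, 2003), for combinatorial families of clusters (Addario-Berry et al., 2010), and for composite hypotheses and nonsmooth functionals (Lepski et al., 1999; Cai and Low, 2011). Actual errors depend on one another over time and space in unknown ways. This paper asks how much of the Gaussian theory survives.

For dependent data the literature has proceeded one statistic at a time. Jirak (2015) and Chen et al.\ (2022) treat $\ell^\infty$ aggregation, and Dette and G\"osmann (2018) test for relevant changes in that norm. Wang et al.\ (2022) use a self-normalized quadratic statistic. Li et al.\ (2024), our starting point, derive the null distribution of an $\ell^2$ moving sum (MOSUM) and of a Two-Way MOSUM for spatially clustered breaks, under decaying spatial dependence and with known long-run variances. Li et al.\ (2026) obtain a multiscale version with feasible calibration, and Wang et al.\ (2026) combine $\ell^2$ and $\ell^\infty$ statistics. On the minimax side, Liu et al.\ (2021) study spatial and temporal dependence for Gaussian errors, mainly in the dense case, and Li et al.\ (2023) study heavy tails. All these results concern particular hypotheses.

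The general principles that are available stop short of the question. Central limit theorems over rectangles, now known under arbitrary covariance (Chernozhukov et al., 2026), produce a Gaussian vector whose covariance is still unknown. The sub-Gaussian comparison theorem (Talagrand, 1987; van Handel, 2025) controls convex functions of the noise up to a constant dilation. It cannot capture the cancellation that lets a $\chi^2$ statistic of size $p$ resolve a signal of size $\sqrt p$. The reductions of Lou et al.\ (2024) and the universality results of Kunisky (2024) assume independent noise coordinates with a known law. The bias corrections of Koltchinskii and Li (2023) and Chang and Kuchibhotla (2026) are aimed at smooth functionals in dimension below the sample size.

We make three contributions. First, every Gaussian testing guarantee, and every guarantee for estimating a bounded functional, transfers to the dependent model with effective sample size
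\[
h_{\rm eff}=p^{-o(1)}\min\{h,\;h^{1+\beta}/\sqrt p\}
\]
(cf.\ Theorem \ref{thm_main}). Both hypotheses may be arbitrary sets, the functional need not be continuous, and $p$ may be far larger than $h$. Second, this effective sample size is optimal up to the factor $p^{o(1)}$ (cf.\ Theorem \ref{thm_lower}). Third, the transfer extends to an unknown number of breaks at unknown dates (cf.\ Theorem \ref{thm_multi}). The upper bounds rest on a comparison theorem for replicated observations (cf.\ Theorem \ref{thm_core}). We know of no earlier result for arbitrary composite hypotheses under unknown cross-sectional dependence of this generality, even with errors independent over time.

These are results about polynomial rates. We have not removed the subpolynomial factor, so logarithmic refinements of Gaussian rates are lost. The tests are obtained from a minimax theorem, and we make no claim about computing them efficiently.

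\textit{Roadmap.} Section \ref{sec_main} gives the model, the transfer theorem and the lower bound. Section \ref{sec_multi} treats multiple breaks. Section \ref{sec_core} states the comparison theorem and explains its mechanism. Examples and all proofs are in the Appendix.

\textit{Notation.} We write $|v|$ and $|v|_1$ for the Euclidean and $\ell^1$ norms, and $\|X\|_q=(\EE|X|^q)^{1/q}$. The letter $Z$ denotes a standard Gaussian vector, independent of everything else unless stated otherwise. A random vector $\xi$ has \emph{variance proxy} $s^2$ if $\EE e^{\ip v\xi}\le e^{s^2|v|^2/2}$ for all $v$. For a scalar this implies $\EE\exp\{\xi^2/(4s^2)\}\le\sqrt2$. We abbreviate $U_{1:k}=(U_1,\dots,U_k)$. Tests and estimators may be randomized.

\section{Testing and Estimating Arbitrary Features of a Break}\label{sec_main}

We observe $p$-dimensional vectors
\begin{equation}\label{eq_model}
Y_t=\mu_t+\epsilon_t,\qquad \mu_t=\mu_0+\sum_{k=1}^K\gamma_k\One_{t\ge\tau_k},\qquad t=1,\dots,n.
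\end{equation}
In this section we fix $N$ disjoint windows of $h$ consecutive time points, on each of which the trend is constant. Let $\theta\in\RR^d$, $d=Np$, be the stacked vector of the $N$ levels. The basic case is $N=2$, where the difference of the levels is the jump. Larger $N$ allows hypotheses that relate several breaks.

\subsection{Dependence Structure}

Let $\epsilon_t=f_t(\eta_t,\eta_{t-1},\dots)$ be centered, where the $\eta_t$ are independent random elements. Each $\eta_t$ may be a whole spatial field, and $f_t$ may vary with $t$. Let $\epsilon_t^{\{s\}}$ be $\epsilon_t$ with $\eta_s$ replaced by an independent copy. For $q\ge2$, the functional dependence measure (Wu, 2005) of series $j$ at lag $k$ is
\[
\vartheta_{k,j}=\sup_t\big\|\epsilon_{t,j}-\epsilon_{t,j}^{\{t-k\}}\big\|_q .
\]

\begin{assumption}[Directional tails]\label{asm_tail}
The vector $(\epsilon_1,\dots,\epsilon_n)\in\RR^{np}$ has variance proxy $1$.
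\end{assumption}

\begin{assumption}[Temporal dependence]\label{asm_dep}
For some $\beta>0$ and all integers $L\ge1$, $\max_{j\le p}\sum_{k\ge L}\vartheta_{k,j}\le L^{-\beta}$.
\end{assumption}

The two constants are set to one by rescaling the data, so only upper bounds on them are needed. Assumption \ref{asm_dep} is a nonstationary form of the temporal condition of Li et al.\ (2024). Assumption \ref{asm_tail} takes the place of their moment and spatial conditions. It asks for lighter tails, and it bounds the largest eigenvalue of the covariance. It imposes no ordering of the series and no decay between them. Appendix \ref{app_ex} gives linear and nonlinear examples. We write $\mathcal N(\beta,q)$ for the class of all error processes satisfying both assumptions.

\subsection{The Gaussian Benchmark}

The benchmark is a single observation $\theta+\sigma Z$ with $\sigma$ known.

\begin{definition}[Separable hypotheses]
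Two sets $\Theta_0,\Theta_1$ are $\sigma$-separable if some measurable $\phi$ with values in $[0,1]$ satisfies
\[
\EE\phi(\theta_1+\sigma Z)-\EE\phi(\theta_0+\sigma Z)\ge1/5\qquad\text{for all }\theta_0\in\Theta_0,\ \theta_1\in\Theta_1 .
\]
\end{definition}

\begin{definition}[Estimable functional]
Let $r>0$ and $\ell\ge1$. A bounded map $T:\Theta\to\RR^\ell$ is $(r,\sigma)$-estimable if some estimator $\hat T$ satisfies $\PP\{|\hat T(\theta+\sigma Z)-T(\theta)|_1\le r\}\ge2/3$ for all $\theta\in\Theta$.
\end{definition}

Both properties persist when $\sigma$ decreases, since one can add noise. The map $T$ may be a break size in any norm, the number of affected series, or the index of the affected cluster. It may also be the indicator vector of the affected series, in which case the loss is the Hamming distance. Neither $\ell$ nor the bound on $T$ enters our results.

\subsection{Gaussian Transfer}

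For a constant $C$ and an error level $\alpha$, put
\begin{equation}\label{eq_sigma}
\sigma_\alpha^2(d)=\frac{\exp\{C\sqrt{\log(ed)}\}}{h}\Big\{\log(e/\alpha)+\alpha^{-1/q}\sqrt d\,h^{-\beta}\Big\}.
\end{equation}

\begin{theorem}[Gaussian transfer]\label{thm_main}
There is a constant $C=C(\beta,q)$ such that the following hold for all $d\ge1$, $h\ge C\log(ed)$ and $0<\alpha\le2/5$.
\begin{itemize}
\item[(i)] (Testing). If $\Theta_0,\Theta_1\subset\RR^d$ are $\sigma_\alpha(d)$-separable, then there is a test of $\theta\in\Theta_0$ against $\theta\in\Theta_1$ whose two error probabilities are at most $\alpha$ for every error process in $\mathcal N(\beta,q)$.
\item[(ii)] (Estimation). If $T$ is $(r,\sigma_\alpha(d))$-estimable on $\Theta\subset\RR^d$, then there is an estimator $\tilde T$ with
\[
\PP\{|\tilde T-T(\theta)|_1\le103\,r\}\ge1-\alpha
\]
for every $\theta\in\Theta$ and every error process in $\mathcal N(\beta,q)$.
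\end{itemize}
Both procedures use only $O(\log(ed))$ block averages from each window.
\end{theorem}

If the errors are independent over time, the proof gives the same conclusions without the second term in \eqref{eq_sigma}.

Standard Gaussian white noise belongs to $\mathcal N(\beta,q)$, so Gaussian lower bounds apply as well. For given $\Theta_0,\Theta_1$, let $\lambda_{\rm wn}$ be the infimum of the amplitudes $\lambda>0$ at which $\lambda\Theta_0$ can be tested against $\lambda\Theta_1$ from the windows, with both errors at most $\alpha$, under standard Gaussian white noise. Define $\lambda_{\rm dep}$ in the same way, uniformly over $\mathcal N(\beta,q)$.

\begin{corollary}[Minimax exponents]\label{cor_exp}
Under the conditions of Theorem \ref{thm_main}, every pair of sets satisfies
\[
\lambda_{\rm wn}\le\lambda_{\rm dep}\le\sqrt h\,\sigma_\alpha(d)\,\lambda_{\rm wn}.
\]
In particular, for fixed $N$ and $\alpha$ and for $p\le h^{2\beta}$, we have $\lambda_{\rm dep}=p^{o(1)}\lambda_{\rm wn}$ as $p\to\infty$, uniformly over all pairs.
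\end{corollary}

\begin{remark}[Hypotheses on a jump]\label{rmk_jump}
Let $N=2$ and $\bar\sigma_\alpha=\sqrt2\,\sigma_\alpha(2p)$. The difference of the two Gaussian blocks is $\gamma+\bar\sigma_\alpha Z$. Hence Theorem \ref{thm_main} applies, with an arbitrary unknown baseline, to any $\bar\sigma_\alpha$-separable sets of jumps $\Gamma_0,\Gamma_1\subset\RR^p$ and to any $(r,\bar\sigma_\alpha)$-estimable functional of the jump. The problem addressed by the Two-Way MOSUM has $\Gamma_0=\{0\}$ and $\Gamma_1$ a set of clustered jumps; here the clusters may have any shapes, sizes and overlaps. For relevant changes, $\Gamma_0$ is a ball in any norm. To test whether a break stays within one neighborhood, $\Gamma_0$ is a union of coordinate subspaces.
\end{remark}

\begin{remark}[Comparison with plugging in]
Applying the Gaussian test to a window average can lose a power of $p$. Let the errors be independent $N(0,s^2I_p)$ vectors with $s\in[1/2,1]$ unknown. The null mean of the $\chi^2$ statistic then ranges over an interval with length of order $p$. A test that rejects for large values of this statistic needs $h|\gamma|^2\gtrsim p$, whereas the white-noise rate is $\sqrt p$. For this one statistic, a U-statistic removes the bias. Theorem \ref{thm_main} says that a substitute exists for every Gaussian test.
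\end{remark}

\subsection{Sharpness of the Effective Sample Size}

\begin{theorem}[Lower bound]\label{thm_lower}
Let $n=2h$ and $Y_t=\gamma\One_{t>h}+\epsilon_t$. There is $c=c(q)>0$ such that, for all $p,h\ge1$, some set $\Gamma_1\subset\RR^p$ has the following properties. The sets $\{0\}$ and $\Gamma_1$ are $\sigma$-separable with
\[
\sigma^2=\frac ch\big(1+\sqrt p\,h^{-\beta}\big).
\]
Yet for every test of $\gamma=0$ against $\gamma\in\Gamma_1$, the two worst-case error probabilities over $\mathcal N(\beta,q)$ sum to at least $9/10$.
\end{theorem}

Thus, for fixed $\alpha$, formula \eqref{eq_sigma} is optimal up to its subpolynomial factor, and the boundary $p=h^{2\beta}$ in Corollary \ref{cor_exp} cannot be raised by any power of $h$. Beyond this boundary we may take $\Gamma_1$ to be the complement of a Euclidean ball. Dense $\ell^2$ detection therefore suffers as much from unknown dependence as any testing problem does. The proof uses nonstationary Gaussian errors that imitate a random jump, an idea from Liu et al.\ (2021, Section 4).

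\section{Multiple Change Points at Unknown Dates}\label{sec_multi}

We return to \eqref{eq_model} with $K$ and the dates $\tau_k$ unknown. Let $\Gamma_0\ni0$ be the jumps to be ignored and $\Gamma_1$ the jumps to be found. A window that straddles an ignorable break is not covered by Theorem \ref{thm_main} and could cause a false alarm. We therefore require two disjoint pairs of windows to agree.

\begin{algo}[Moving-window detection for arbitrary hypotheses]\label{algo}
Set $I_i=\{(i-1)h+1,\dots,ih\}$ and $\alpha'=\alpha h/(3n)$. Use the procedures of Theorem \ref{thm_main} and Remark \ref{rmk_jump} at level $\alpha'$.
\begin{enumerate}
\item For $3\le i\le\lfloor n/h\rfloor-2$, test $\Gamma_0$ against $\Gamma_1$ on the pair $(I_{i-1},I_{i+1})$ and on the pair $(I_{i-2},I_{i+2})$. Flag $i$ if both tests reject.
\item For each flagged $i$, compute the estimate $\tilde T_i$ from $(I_{i-2},I_{i+2})$.
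\item Link flagged indices that differ by at most $2$, and let $\hat K$ be the number of groups.
\end{enumerate}
\end{algo}

Let $i_k=\lceil\tau_k/h\rceil$, $\tau_0=0$ and $\tau_{K+1}=n$.

\begin{theorem}[Multiple breaks]\label{thm_multi}
Let the errors belong to $\mathcal N(\beta,q)$, let $0<\alpha<1$ and $h\ge C\log(2ep)$, and assume $\tau_{k+1}-\tau_k\ge5h$ for $0\le k\le K$. Suppose that $\Gamma_0,\Gamma_1$ are $\bar\sigma_{\alpha'}$-separable, and that $T$ is $(r,\bar\sigma_{\alpha'})$-estimable on a set containing all the jumps. With probability at least $1-\alpha$, the following hold together.
\begin{itemize}
\item[(i)] (Detection). If $\gamma_k\in\Gamma_1$, then $i_k$ is flagged.
\item[(ii)] (Dates and features). For each flagged $i$ there is a unique $k$ with $|i-i_k|\le1$. For this $k$ we have $\gamma_k\notin\Gamma_0$ and $|\tilde T_i-T(\gamma_k)|_1\le103\,r$.
\item[(iii)] (Number of breaks). If every jump lies in $\Gamma_0\cup\Gamma_1$, then $\hat K=\#\{k:\gamma_k\in\Gamma_1\}$.
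\end{itemize}
\end{theorem}

\section{Gaussian Comparison for Replicated Observations}\label{sec_core}

If no good test exists, minimax duality produces data that are explained equally well by a random $\theta^0\in\Theta_0$ and a random $\theta^1\in\Theta_1$. We show that two such explanations cannot be told apart in Gaussian noise either.

\begin{definition}[Center of replicates]\label{def_center}
Let $\nu>0$ and $1\le H_0\le H$. A finitely valued random vector $\theta\in\RR^d$ is a $(\nu,H_0,H)$-center of random vectors $U_1,\dots,U_M\in\RR^d$ if
\begin{equation}\label{eq_center}
\EE\exp\big\{\ip{V}{U_k-\theta}^2/\nu^2\big\}\le
\begin{cases}e^{H_0},&k=1,\\ e^{H},&2\le k\le M,\end{cases}
\end{equation}
for every measurable $V=V(\theta,U_{1:k-1})$ with $|V|\le1$.
\end{definition}

By Fubini's theorem, $V$ may also depend on variables that are independent of $(\theta,U_{1:k})$. Sub-Gaussian martingale differences satisfy \eqref{eq_center} with $H_0=H=1$. A larger $H$ allows some bias in directions chosen from the earlier replicates.

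\begin{theorem}[Comparison of two centers]\label{thm_core}
Let $m=\max\{80,\lceil\sqrt{\log d}\,\rceil\}$ and $M=m^2+1$. Let $\theta^0$ and $\theta^1$ both be $(\nu,H_0,H)$-centers of $U_1,\dots,U_M$. If
\[
\sigma^2\ge e^{90m}\nu^2\big(H_0+\sqrt H\big),
\]
then the laws of $\theta^0+\sigma Z$ and $\theta^1+\sigma Z$ are within $1/10$ in total variation.
\end{theorem}

\begin{remark}[Proof strategy]
The two centers may be $\nu\sqrt d$ apart. Start from a Gaussian observation of $\theta^1$, and rotate it about $\theta^0$ with fresh Gaussian noise. After a quarter turn it is an exact Gaussian observation of $\theta^0$. The generator of this motion is affine in the center of rotation. At a small cost, $\theta^0$ can therefore be replaced by an unused replicate, and that replicate by $\theta^1$. Rotation about $\theta^1$ leaves the starting law unchanged, so the law has hardly moved. With $m$ replicates, this shrinks the Wasserstein distance by a factor $e^{-m/2}$ and raises the noise level by only a constant factor. After $m\asymp\sqrt{\log d}$ rounds, the factor $\sqrt d$ is gone.

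The rotation is the one used by Maurey and Pisier (see Pisier, 1986). The change of measure in Lemma \ref{lem_shift} is the PAC-Bayesian device of, for example, Catoni and Giulini (2017). Spreading a loss of smoothness over many steps, so that it is paid for by a factorial, is the method of Ovsyannikov (1965).
\end{remark}

\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Addario-Berry, L., Broutin, N., Devroye, L. and Lugosi, G. (2010). On combinatorial testing problems. \emph{Ann. Statist.} 38, 3063--3092.

Cai, T. T. and Low, M. G. (2011). Testing composite hypotheses, Hermite polynomials and optimal estimation of a nonsmooth functional. \emph{Ann. Statist.} 39, 1012--1041.

Catoni, O. and Giulini, I. (2017). Dimension-free PAC-Bayesian bounds for matrices, vectors, and linear least squares regression. arXiv:1712.02747.

Chang, W. and Kuchibhotla, A. K. (2026). Sharp debiasing for smooth functional estimation in Banach spaces. arXiv:2604.01470.

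Chen, L., Wang, W. and Wu, W. B. (2022). Inference of breakpoints in high-dimensional time series. \emph{J. Amer. Statist. Assoc.} 117, 1951--1963.

Chernozhukov, V., Chetverikov, D., Kato, K. and Koike, Y. (2026). Sharp high-dimensional Gaussian approximations over rectangles without covariance restrictions. arXiv:2611.21474.

Dette, H. and G\"osmann, J. (2018). Relevant change points in high dimensional time series. \emph{Electron. J. Stat.} 12, 2578--2636.

Ingster, Yu. I. and Suslina, I. A. (2003). \emph{Nonparametric Goodness-of-Fit Testing Under Gaussian Models.} Springer.

Jirak, M. (2015). Uniform change point tests in high dimension. \emph{Ann. Statist.} 43, 2451--2483.

Koltchinskii, V. and Li, M. (2023). Functional estimation in high-dimensional and infinite-dimensional models. arXiv:2310.16129.

Kraft, C. (1955). Some conditions for consistency and uniform consistency of statistical procedures. \emph{Univ. California Publ. Statist.} 2, 125--141.

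Kunisky, D. (2024). Low coordinate degree algorithms I: Universality of computational thresholds for hypothesis testing. arXiv:2403.07862.

Kushilevitz, E., Ostrovsky, R. and Rabani, Y. (2000). Efficient search for approximate nearest neighbor in high dimensional spaces. \emph{SIAM J. Comput.} 30, 457--474.

Lepski, O., Nemirovski, A. and Spokoiny, V. (1999). On estimation of the $L_r$ norm of a regression function. \emph{Probab. Theory Related Fields} 113, 221--253.

Li, J., Chen, L., Wang, W. and Wu, W. B. (2024). $\ell^2$ inference for change points in high-dimensional time series via a Two-Way MOSUM. \emph{Ann. Statist.} 52, 602--627. arXiv:2208.13074.

Li, J., Zou, H., Haddad, M. F. C. and Chen, L. (2026). One scalar suffices: Multiscale change-point detection in high dimensions. arXiv:2612.34117.

Li, M., Chen, Y., Wang, T. and Yu, Y. (2023). Robust mean change point testing in high-dimensional data with heavy tails. arXiv:2305.18987.

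Liu, H., Gao, C. and Samworth, R. J. (2021). Minimax rates in sparse, high-dimensional change point detection. \emph{Ann. Statist.} 49, 1081--1112.

Lou, M., Bresler, G. and Pananjady, A. (2024). Computationally efficient reductions between some statistical models. arXiv:2402.07717.

Ovsyannikov, L. V. (1965). A singular operator in a scale of Banach spaces. \emph{Soviet Math. Dokl.} 6, 1025--1028.

Pisier, G. (1986). Probabilistic methods in the geometry of Banach spaces. \emph{Lecture Notes in Math.} 1206, 167--241.

Rio, E. (2009). Moment inequalities for sums of dependent random variables under projective conditions. \emph{J. Theoret. Probab.} 22, 146--163.

Sion, M. (1958). On general minimax theorems. \emph{Pacific J. Math.} 8, 171--176.

Talagrand, M. (1987). Regularity of Gaussian processes. \emph{Acta Math.} 159, 99--149.

van Handel, R. (2025). On the subgaussian comparison theorem. Preprint.

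Villani, C. (2009). \emph{Optimal Transport: Old and New.} Springer.

Wang, R., Zhu, C., Volgushev, S. and Shao, X. (2022). Inference for change points in high-dimensional data via self-normalization. \emph{Ann. Statist.} 50, 781--806.

Wang, X., Zhou, L., Liu, J. and Feng, L. (2026). High-dimensional change point analysis for temporally dependent data. arXiv:2607.20828.

Wu, W. B. (2005). Nonlinear system theory: Another look at dependence. \emph{Proc. Natl. Acad. Sci. USA} 102, 14150--14154.
\endgroup

\appendix

\section{Examples of Error Processes}\label{app_ex}

Let $a_k\ge0$ satisfy $\sum_{k\ge0}a_k\le1$ and $\sum_{k\ge L}a_k\le c_qL^{-\beta}$ for $L\ge1$, where $c_q>0$ is small and depends only on $q$.

\begin{example}[Linear processes]
Let $\epsilon_t=\sum_{k\ge0}A_{t,k}\eta_{t-k}$, where $A_{t,k}$ has operator norm at most $a_k$ and each $\eta_t$ has variance proxy $1$. The coordinates of $\eta_t$ may be dependent. In $\sum_t\ip{v_t}{\epsilon_t}$, the coefficient of $\eta_s$ has norm at most $b_s=\sum_ka_k|v_{s+k}|$. Young's inequality gives $\sum_sb_s^2\le\sum_t|v_t|^2$, and Assumption \ref{asm_tail} follows. Also $\vartheta_{k,j}\le C_qa_k$, which gives Assumption \ref{asm_dep}.
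\end{example}

\begin{example}[Nonlinear processes]
Let the $\eta_t$ be standard Gaussian vectors, and let the centered vector $\epsilon_t$ be an $a_k$-Lipschitz function of $\eta_{t-k}$ for each $k$. By Gaussian concentration, the martingale increment of $\sum_t\ip{v_t}{\epsilon_t}$ at time $s$ has conditional variance proxy $b_s^2$, and again $\vartheta_{k,j}\le C_qa_k$. Both assumptions follow as before.
\end{example}

\section{Technical Proofs}

We prove Theorem \ref{thm_core} first and then deduce the statistical results.

\subsection{Preliminary Lemmas}

Write $P_vu(x)=\EE u(x+\sqrt vZ)$. For integrable random vectors $A,A'$, each defined jointly with $U_{1:k}$, let $W_k(A,A')$ be the expected $1$-Wasserstein distance between their conditional laws given $U_{1:k}$. We use two standard facts (Villani, 2009, Theorem 5.10, Corollary 5.22 and the gluing lemma).
\begin{itemize}
\item[(W1)] $W_k(A,A')=\sup_u\EE\{u(A,U_{1:k})-u(A',U_{1:k})\}$. The supremum is over measurable $u$ that, in the first argument, are smooth, $1$-Lipschitz and zero at the origin.
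\item[(W2)] There is a coupling of $(A,U_{1:k})$ and $(A',U_{1:k})$, with the same $U_{1:k}$, such that $\EE|A-A'|=W_k(A,A')$. Further variables defined jointly with either pair can be added to this coupling, keeping their joint law with that pair.
\end{itemize}
The distance $W_k$ satisfies the triangle inequality and does not increase under coordinate projections.

\begin{lemma}[Random shifts]\label{lem_shift}
Let $F(\cdot)=F(\omega,\cdot)$ be a jointly measurable random function and $\Delta$ a random vector. Let $G\sim N(0,\delta I)$ be independent of $(\omega,\Delta)$. If $\EE\exp\{F(G)^2/s^2\}\le e^H$, then
\[
\EE|F(G+\Delta)|\le s\big(\EE|\Delta|/\sqrt{2\delta}+\sqrt H\big).
\]
The dependence between $\Delta$ and $\omega$ is arbitrary.
\end{lemma}

\begin{proof}
Condition on $(\omega,\Delta)$ and write $\EE_G$ for the integral over $G$. The relative entropy of $N(\Delta,\delta I)$ with respect to $N(0,\delta I)$ is $|\Delta|^2/(2\delta)$. The entropy inequality $\int g\,dQ\le{\rm KL}(Q\|P)+\log\int e^g\,dP$ gives
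\[
\EE_GF(G+\Delta)^2/s^2\le|\Delta|^2/(2\delta)+\log\EE_G\exp\{F(G)^2/s^2\}.
\]
Both terms on the right are nonnegative. Take square roots, take expectations, and apply Jensen's inequality.
\end{proof}

\begin{lemma}[Rotation identity]\label{lem_rot}
Let $J$ be a skew-symmetric matrix, $u$ a smooth Lipschitz function and $G\sim N(0,\delta I)$ with $\delta\ge0$. Then $\EE\ip{JG}{\nabla u(x+G)}=0$ for every $x$.
\end{lemma}

\begin{proof}
The matrix $e^{aJ}$ is orthogonal, so $\EE u(x+e^{aJ}G)$ does not depend on $a$. Differentiate at $a=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm_core}}

Throughout this subsection the hypotheses of Theorem \ref{thm_core} on $\theta^0,\theta^1$ hold, and
\[
D(k,s)=W_k(\theta^0+sZ,\ \theta^1+sZ).
\]

\begin{lemma}[Contraction]\label{lem_contr}
Let $B=\sqrt2\,e^{40}$. If $k+m\le M$ and $s\ge e^{2m}\nu$, then
\[
D(k,Bs)\le e^{-m/2}D(k+m,s)+e^ms\sqrt H .
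\]
\end{lemma}

\begin{proof}
By scaling we take $s=1$, so that $\nu\le e^{-2m}$. Put $w=D(k+m,1)$.

\textit{Step 1: the rotation.} By (W2), we may work on a space carrying $U_{1:k+m}$, $\theta^0$, $\theta^1$ and standard Gaussian vectors $Z^0,Z^1$ such that $Z^j$ is independent of $(\theta^j,U_{1:k+m})$ for $j=0,1$, and
\[
\theta^1+Z^1=\theta^0+Z^0+\Delta,\qquad\EE|\Delta|=w .
\]
Add independent vectors $G\sim N(0,I_d)$ and $Z'\sim N(0,2I_d)$. For $x\in\RR^d$ write $\bar x=(x,0)\in\RR^{2d}$. Let $J(x,x')=(x',-x)$ and $R_a=e^{aJ}$, so that $R_{\pi/2}=J$. Define
\[
y=(\theta^1+Z^1+G,\ Z'),\qquad
y_a=\bar\theta^0+R_a(y-\bar\theta^0)=\bar\theta^0+R_a(Z^0+G+\Delta,\ Z').
\]
For $0\le l\le m$, let $v_l=2e^{80(m-l)/m}$, let $\zeta_l\sim N(0,(v_l-2)I_{2d})$ be independent of everything else, and set
\[
\psi_l(a)=W_{k+l}(y_a+\zeta_l,\ y+\zeta_l).
\]
Each $\psi_l$ is continuous and $\psi_l(0)=0$. The first block of $y_{\pi/2}$ is $\theta^0+Z'$, and $v_0=B^2$. Projecting onto the first block gives
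\begin{equation}\label{eq_end}
D(k,B)\le\psi_0(\pi/2).
\end{equation}
Next let $\tilde y_a=\bar\theta^0+R_a(Z^0+G,Z')$. The law of $(\tilde y_a,U_{1:k+m})$ does not depend on $a$, and $|y_a-\tilde y_a|=|\Delta|$ for all $a$. The triangle inequality gives
\begin{equation}\label{eq_top}
\psi_m(a)\le2w .
\end{equation}

\textit{Step 2: inserting a replicate.} Fix $l<m$ and a function $u=u(\cdot,U_{1:k+l})$ as in (W1). Let $f=P_{v_l-2}u$, $U=U_{k+l+1}$ and $\xi^j=U-\theta^j$. Then
\begin{equation}\label{eq_der}
\frac{d}{da}\EE f(y_a)
=\EE\ip{J\bar\xi^0}{\nabla f(y_a)}+\EE\ip{J(y_a-\bar U)}{\nabla f(y_a)}
=:{\rm I}(a)+{\rm II}(a).
\end{equation}
We have ${\rm I}(a)=\EE F(G+\Delta)$, where
\[
F(g)=\big\langle J\bar\xi^0,\ \nabla f\big(\bar\theta^0+R_a(Z^0+g,Z')\big)\big\rangle .
\]
Here $F(G)=\ip V{\xi^0}$ with $|V|\le1$. The vector $V$ is a function of $(\theta^0,U_{1:k+l})$ and of $(Z^0,G,Z')$, and the latter triple is independent of $(\theta^0,U_{1:k+m})$. So \eqref{eq_center} and Lemma \ref{lem_shift} give
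\begin{equation}\label{eq_I}
|{\rm I}(a)|\le\nu\big(w+\sqrt H\big).
\end{equation}

\textit{Step 3: changing the center.} Let $\delta=(v_l-v_{l+1})/2$ and $\lambda=(v_{l+1}+\delta)/\delta$. Take $G_1,G_2\sim N(0,\delta I_{2d})$ independent of each other and of everything else. Then $\zeta_{l+1}+G_1+G_2$ has the law of $\zeta_l$. Applying Lemma \ref{lem_rot} to each of $\zeta_{l+1}$, $G_1$ and $G_2$, we obtain ${\rm II}(a)=\EE\Phi(y_a+\zeta_{l+1})$, where
\[
\Phi(x)=\EE_{G_1,G_2}\big\langle J(x+G_1-\lambda G_2-\bar U),\ \nabla u(x+G_1+G_2)\big\rangle .
\]
The function $\Phi$ is random only through $U_{1:k+l+1}$. Hence ${\rm II}(a)$ depends only on the law of $(y_a+\zeta_{l+1},U_{1:k+l+1})$, and we may compute it in the coupling (W2) that attains $\psi_{l+1}(a)$. In that coupling
\[
y_a+\zeta_{l+1}=\bar\theta^1+X+\Delta',\qquad\EE|\Delta'|=\psi_{l+1}(a),
\]
where $X\sim N(0,v_{l+1}I_{2d})$ is independent of $(\theta^1,U_{1:k+l+1})$. Therefore ${\rm II}(a)=\EE F_1(G_1+\Delta')-\EE F_2(G_1+\Delta')$, with
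\begin{align*}
F_1(g)&=\big\langle J(X+g-\lambda G_2),\ \nabla u(\bar\theta^1+X+g+G_2)\big\rangle,\\
F_2(g)&=\big\langle J\bar\xi^1,\ \nabla u(\bar\theta^1+X+g+G_2)\big\rangle .
\end{align*}
The Gaussian vectors $X+G_1-\lambda G_2$ and $X+G_1+G_2$ are independent, since their cross-covariance is $(v_{l+1}+\delta-\lambda\delta)I=0$. The first has coordinate variance $(v_{l+1}+\delta)v_l/\delta\le v_l^2/\delta$. Given $(\theta^1,U_{1:k+l},X+G_1+G_2)$, the variable $F_1(G_1)$ is thus centered Gaussian with variance at most $v_l^2/\delta$. So Lemma \ref{lem_shift} applies to $F_1$ with scale $2v_l/\sqrt\delta$. By \eqref{eq_center} for $\theta^1$, it applies to $F_2$ with scale $\nu\le v_l/\sqrt\delta$. Since $\delta/v_l=(1-e^{-80/m})/2\ge20/m$ and $v_l\le B^2$,
\begin{equation}\label{eq_II}
|{\rm II}(a)|\le\frac{3v_l}{\sqrt\delta}\Big(\frac{\psi_{l+1}(a)}{\sqrt{2\delta}}+\sqrt H\Big)\le\frac m9\,\psi_{l+1}(a)+B\sqrt{mH}.
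\end{equation}

\textit{Step 4: iteration.} Integrate \eqref{eq_der}, use \eqref{eq_I} and \eqref{eq_II}, and take the supremum over $u$. With $\kappa=\nu w+2B\sqrt{mH}$, this gives
\[
\psi_l(a)\le\int_0^a\Big\{\frac m9\,\psi_{l+1}(a')+\kappa\Big\}\,da',\qquad0\le l<m .
\]
Starting from \eqref{eq_top} and iterating $m$ times,
\[
\psi_0(a)\le2w\,\frac{(ma/9)^m}{m!}+\kappa a\,e^{ma/9}.
\]
Take $a=\pi/2$. Since $\pi/18<1/5$ and $m!\ge(m/e)^m$,
\[
\psi_0(\pi/2)\le\big\{2(e/5)^m+2e^{-9m/5}\big\}w+4B\sqrt m\,e^{m/5}\sqrt H .
\]
For $m\ge80$ the right side is at most $e^{-m/2}w+e^m\sqrt H$. The lemma follows from \eqref{eq_end}.
\end{proof}

Lemma \ref{lem_contr} alone would require $\sigma^2$ to be proportional to $H$. The next lemma uses the first replicate to reduce this to $H_0+\sqrt H$, which is what makes the exponents in \eqref{eq_sigma} sharp.

\begin{lemma}[Last step]\label{lem_last}
If $s_*\ge\nu$ and $s\ge2s_*$, then $D(0,s)\le4s_*\{D(1,s_*)/s+2\sqrt{H_0}\}$.
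\end{lemma}

\begin{proof}
Use (W2) to couple $x_j=\theta^j+s_*Z^j$, $j=0,1$, with a common $U_1$. Here $Z^j$ is independent of $(\theta^j,U_1)$, and $\Delta=x_1-x_0$ satisfies $\EE|\Delta|=D(1,s_*)$. Let $\delta=s^2-s_*^2$ and $\lambda=s_*^2/\delta\le1/3$, and take an independent $G\sim N(0,\delta I_d)$. For a smooth, deterministic, $1$-Lipschitz $u$, put
\[
F_j(g)=\ip{x_j-U_1-\lambda g}{\nabla u(x_j+g)} .
\]
Since $x_1+(a-1)\Delta=x_0+a\Delta$,
\[
F_1(G+(a-1)\Delta)-F_0(G+a\Delta)=(1+\lambda)\ip\Delta{\nabla u(x_0+a\Delta+G)} .
\]
The integral of the right side over $a\in[0,1]$ is $(1+\lambda)\{u(x_1+G)-u(x_0+G)\}$.

Split $F_j$ into two parts according to $x_j-U_1-\lambda g=(s_*Z^j-\lambda g)-(U_1-\theta^j)$. The vector $s_*Z^j-\lambda G$ is independent of $(\theta^j,s_*Z^j+G)$ and has coordinate variance $s_*^2(1+\lambda)$. So Lemma \ref{lem_shift} applies to the first part with scale $3s_*$. By \eqref{eq_center} with $k=1$, it applies to the second part with scale $\nu\le s_*$. In both cases $H_0$ takes the place of $H$. Summing over $j$, and noting that the two shifts have total length $|\Delta|$, we get
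\[
\EE\{u(x_1+G)-u(x_0+G)\}\le4s_*\big(\EE|\Delta|/\sqrt{2\delta}+2\sqrt{H_0}\big).
\]
Finally, $2\delta\ge s^2$, and $x_j+G$ has the law of $\theta^j+sZ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_core}]
For $0\le i\le m$ let $s_i=B^ie^{2m}\nu$ and $D_i=D(M-im,s_i)$. Taking coordinate vectors in \eqref{eq_center} and applying Jensen's inequality gives $\EE|U_1-\theta^j|^2\le d\nu^2H$. Hence
\[
D_0\le\EE|\theta^0-\theta^1|\le2\nu\sqrt{dH}.
\]
Lemma \ref{lem_contr} gives $D_{i+1}\le e^{-m/2}D_i+e^ms_i\sqrt H$. Since $e^{-m^2/2}\sqrt d\le1$,
\[
D(1,s_m)=D_m\le\Big(2\nu+e^m\sum_{i<m}s_i\Big)\sqrt H\le e^ms_m\sqrt H .
\]
Let $s=\sigma/\sqrt2$. We have $s^2\ge e^{88m}\nu^2(H_0+\sqrt H)$ and $s_m\le e^{43m}\nu$. Lemma \ref{lem_last} with $s_*=s_m$ yields
\[
\frac{D(0,s)}s\le\frac{4e^ms_m^2\sqrt H}{s^2}+\frac{8s_m\sqrt{H_0}}{s}\le12e^{-m}<\frac1{10}.
\]
For measurable $\phi$ with values in $[0,1]$, the function $P_{s^2}\phi$ is $(1/s)$-Lipschitz, and $\EE\phi(\theta^j+\sigma Z)=\EE(P_{s^2}\phi)(\theta^j+sZ)$. The total variation distance is therefore at most $D(0,s)/s$.
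\end{proof}

\subsection{Proof of Theorem \ref{thm_main} and Corollary \ref{cor_exp}}

\begin{proof}[Proof of Theorem \ref{thm_main} (i)]
Take $m$ and $M$ from Theorem \ref{thm_core}. For large $C$ we have $h\ge2M$, so $L=\lfloor h/(2M)\rfloor\ge h/(4M)$.

\textit{Step 1: replicates.} Cut the first $2ML$ points of each window into $2M$ consecutive blocks of length $L$. For $1\le k\le M$, let $e_k\in\RR^d$ stack the averages of the errors over the $2k$-th blocks of the $N$ windows. Using independent standard Gaussian vectors $G_k$, we can compute from the data
\[
U_k=\theta+e_k+L^{-1/2}G_k .
\]
Define $\tilde e_k$ by replacing each block average by its conditional expectation given the innovations in that block and the preceding one. Let $\tilde U_k=\theta+\tilde e_k+L^{-1/2}G_k$. The $NM$ conditional expectations involve disjoint sets of innovations, so they are independent. By Assumption \ref{asm_tail} and Jensen's inequality, $U_k-\theta$ and $\tilde U_k-\theta$ both have variance proxy $2/L$.

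\textit{Step 2: the approximation error.} Let $S=\sum_{t\in\mathcal B}\epsilon_{t,j}$ for an even block $\mathcal B$. Let $t_0$ be the first point of the preceding block, and put $\mathcal G_s=\sigma(\eta_s,\eta_{s+1},\dots)$. Then
\[
S-\EE(S\mid\mathcal G_{t_0})=\sum_{s<t_0}X_s,\qquad X_s=\EE(S\mid\mathcal G_s)-\EE(S\mid\mathcal G_{s+1}).
\]
In reverse time the $X_s$ are martingale differences, and $\|X_s\|_q\le\sum_{t\in\mathcal B}\vartheta_{t-s,j}$. All lags here exceed $L$. Assumption \ref{asm_dep} therefore gives $\max_s\|X_s\|_q\le L^{-\beta}$ and $\sum_s\|X_s\|_q\le L^{1-\beta}$. By the martingale inequality of Rio (2009),
\[
\Big\|\sum_sX_s\Big\|_q^2\le(q-1)\sum_s\|X_s\|_q^2\le(q-1)L^{1-2\beta}.
\]
Let $\Pi=(e_k-\tilde e_k)_{k\le M}\in\RR^{Md}$. Minkowski's inequality gives $L\|\Pi\|_q^2\le(q-1)MdL^{-2\beta}$. By Markov's inequality, the event
\[
\mathcal A=\{L|\Pi|^2\le\rho^2\},\qquad\rho^2=(2/\alpha)^{2/q}(q-1)MdL^{-2\beta},
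\]
has probability at least $1-\alpha/2$. (If the errors are independent over time, one may instead take $\tilde e_k=e_k$ and $\rho=0$.)

Given the innovations, $U_{1:M}$ and $\tilde U_{1:M}$ are Gaussian with covariance $I/L$, and their means differ by $\Pi$. The likelihood ratio has second moment $e^{L|\Pi|^2}$. By the Cauchy--Schwarz inequality, for $g\ge0$,
\[
\EE\{g(U_{1:M})\One_{\mathcal A}\}\le e^{\rho^2/2}\{\EE g(\tilde U_{1:M})^2\}^{1/2}.
\]
Put $\nu^2=16/L$. Since the $\tilde U_k$ are independent, every $V=V(U_{1:k-1})$ with $|V|\le1$ satisfies
\begin{equation}\label{eq_reg}
\EE\big[\exp\{\ip V{U_k-\theta}^2/\nu^2\}\One_{\mathcal A}\big]\le
\begin{cases}2,&k=1,\\2e^{\rho^2/2},&k\ge2.\end{cases}
\end{equation}
For $k=1$ we used the variance proxy of $U_1-\theta$ directly.

\textit{Step 3: duality.} We follow the classical argument of Kraft (1955). Call a pair consisting of a value of $\theta$ and an error process in $\mathcal N(\beta,q)$ a model. For a model $\iota$, let $p_\iota$ be the Lebesgue density of the measure $\PP(U_{1:M}\in\cdot\,,\mathcal A)$. Let $\mathcal P_j$ be the set of finite convex combinations of the $p_\iota$ with $\theta\in\Theta_j$. The set $\{0\le\varphi\le1\}$ is convex and weak-$*$ compact in $L^\infty(\RR^{Md})$. The payoff below is affine and continuous in $\varphi$ and in $(p_0,p_1)$ separately. The minimax theorem (Sion, 1958) therefore gives
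\begin{equation}\label{eq_minimax}
\min_\varphi\ \sup_{p_0\in\mathcal P_0,\,p_1\in\mathcal P_1}\int\{\varphi p_0+(1-\varphi)p_1\}
=\sup_{p_0\in\mathcal P_0,\,p_1\in\mathcal P_1}\int\min(p_0,p_1).
\end{equation}
It suffices to show that \eqref{eq_minimax} is at most $\alpha/2$. Rejecting with probability $\varphi(U_{1:M})$ then has both errors at most $\alpha/2+\PP(\mathcal A^c)\le\alpha$.

Suppose instead that $\varpi=\int\min(p_0,p_1)>\alpha/2$ for some $p_j=\sum_\iota\pi_j(\iota)p_\iota\in\mathcal P_j$. Draw $U_{1:M}$ from the density $\min(p_0,p_1)/\varpi$. Given $U_{1:M}=x$, draw for each $j$ a model $\iota_j$ with probabilities $\pi_j(\iota)p_\iota(x)/p_j(x)$, and let $\theta^j\in\Theta_j$ be its parameter. The joint density of $(\iota_j,U_{1:M})$ is at most $(2/\alpha)\pi_j(\iota)p_\iota(x)$. By \eqref{eq_reg}, both $\theta^0$ and $\theta^1$ are $(\nu,H_0,H)$-centers of $U_{1:M}$, with
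\[
H_0=\log(4/\alpha),\qquad H=H_0+\rho^2/2 .
\]
Now $\nu^2(H_0+\sqrt H)\le(64M/h)(2H_0+\rho)$. Moreover $L\ge h/(4M)$, $M=m^2+1$ and $m\le80\sqrt{\log(ed)}$. Hence
\[
e^{90m}\nu^2\big(H_0+\sqrt H\big)\le\sigma_\alpha^2(d)
\]
when $C=C(\beta,q)$ is large. By Theorem \ref{thm_core}, the laws of $\theta^j+\sigma_\alpha(d)Z$, $j=0,1$, are within $1/10$ in total variation. Separability forces this distance to be at least $1/5$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main} (ii)]
We reduce estimation to testing by random parities, as in Kushilevitz et al.\ (2000). After enlarging $C$, part (i) provides tests with errors at most $\alpha/40$ for any $\sigma_\alpha(d)$-separable sets.

Round every coordinate of $T$ and $\hat T$ to the nearest multiple of $r/\ell$. This moves each vector by at most $r/2$ in $|\cdot|_1$. Let $\mathcal T$ be a finite lattice box containing the rounded values of $T$, and clip $\hat T$ to this box. Keeping the same names, we now have $T,\hat T\in\mathcal T$, and $|\hat T-T|_1\le2r$ with probability at least $2/3$.

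Encode each coordinate in unary, so that $|\cdot|_1$ becomes $r/\ell$ times the Hamming distance. Let $\omega$ be a random set that contains each bit position independently, and let $\chi_\omega(x)\in\{0,1\}$ be the parity of the bits of $x$ in $\omega$. The inclusion probability can be chosen so that
\begin{equation}\label{eq_hash}
\PP_\omega\{\chi_\omega(x)\ne\chi_\omega(x')\}=\tfrac12\big(1-e^{-|x-x'|_1/(200r)}\big),\qquad x,x'\in\mathcal T .
\end{equation}
For each of the finitely many $\omega$ and for $j=0,1$, let
\[
\Theta_j^\omega=\big\{\theta\in\Theta:\ \PP[\chi_\omega(\hat T(\theta+\sigma_\alpha(d)Z))=j]\ge3/5\big\}.
\]
These two sets are $\sigma_\alpha(d)$-separable. Let $\varphi_\omega\in\{0,1\}$ be the outcome of the test from part (i), or of a constant test if one set is empty. Let $\tilde T\in\mathcal T$ minimize $\PP_\omega\{\chi_\omega(x)\ne\varphi_\omega\}$ over $x$.

Fix $\theta$ and write $T=T(\theta)$. Let $b_\omega$ be the Gaussian probability that $|\hat T-T|_1\le2r$ and $\chi_\omega(\hat T)\ne\chi_\omega(T)$. By \eqref{eq_hash}, $\EE_\omega b_\omega\le1/200$, so $\PP_\omega(b_\omega>1/15)\le3/40$. If $b_\omega\le1/15$, then $\theta\in\Theta^\omega_{\chi_\omega(T)}$, because $2/3-1/15=3/5$. For such $\omega$, we have $\varphi_\omega\ne\chi_\omega(T)$ with probability at most $\alpha/40$. By Markov's inequality, with probability at least $1-\alpha$,
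\[
\PP_\omega\{\varphi_\omega\ne\chi_\omega(T)\}\le\frac3{40}+\frac1{40}=\frac1{10}.
\]
On this event $\PP_\omega\{\chi_\omega(\tilde T)\ne\chi_\omega(T)\}\le1/5$, and \eqref{eq_hash} gives $|\tilde T-T|_1\le200r\log(5/3)<102.2\,r$. Undoing the rounding of $T$ adds at most $r/2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_exp}]
The first inequality holds because $\mathcal N(\beta,q)$ contains standard Gaussian white noise. For that noise the window averages are sufficient and have the law of $\theta+h^{-1/2}Z$. If an amplitude $\lambda$ admits a test with both errors at most $\alpha\le2/5$, then $\lambda\Theta_0$ and $\lambda\Theta_1$ are $h^{-1/2}$-separable. After multiplication by $\sqrt h\,\sigma_\alpha(d)$ they are $\sigma_\alpha(d)$-separable, and Theorem \ref{thm_main} (i) applies.
\end{proof}

\subsection{Proof of Theorem \ref{thm_lower}}

We construct one problem for each term of $\sigma^2$, and use the one that corresponds to the larger term.

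For the first term, let $\Gamma_1=\{\gamma_*\}$ with $|\gamma_*|=1/(10\sqrt h)$. The sets $\{0\}$ and $\Gamma_1$ are $|\gamma_*|$-separable. Under standard white noise the two data laws are within $1/20$ in total variation, by Pinsker's inequality. So the two error probabilities of any test sum to at least $19/20$.

For the second term, let $c_0=(2q)^{-1/2}$ and $\kappa=h^{-1-\beta}$. Take independent $Z_t\sim N(0,I_p)$ and $\zeta\sim N(0,\kappa I_p)$, and consider the Gaussian process
\begin{equation}\label{eq_mimic}
Y_t=c_0(Z_t+\zeta\One_{t>h}),\qquad t=1,\dots,2h .
\end{equation}
This is white noise, which lies in $\mathcal N(\beta,q)$, plus a random jump $\gamma=c_0\zeta$. We claim that it also has the law of an error process in $\mathcal N(\beta,q)$ with no jump.

Its covariance has largest eigenvalue $c_0^2(1+h\kappa)\le1$, so Assumption \ref{asm_tail} holds. Let $\eta_t$ be its standardized one-step prediction errors, which are independent $N(0,I_p)$ vectors. Let $\kappa_tI_p$ be the conditional covariance of $\zeta$ given $Y_1,\dots,Y_{t-1}$, so that $\kappa_t\le\kappa$. Then $Y_t=c_0\eta_t$ for $t\le h$, and for $t>h$,
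\[
Y_t=c_0\Big\{\sqrt{1+\kappa_t}\,\eta_t+\sum_{h<s<t}\frac{\kappa_s}{\sqrt{1+\kappa_s}}\,\eta_s\Big\}.
\]
Hence $\vartheta_{k,j}\le c_0\kappa\sqrt{2q}=\kappa$ for $1\le k<h$, and $\vartheta_{k,j}=0$ for $k\ge h$. For $L<h$ the tail sum is at most $h\kappa=h^{-\beta}\le L^{-\beta}$. So Assumption \ref{asm_dep} holds, and the claim follows.

Let $\Gamma_1=\{\gamma:|\gamma|^2\ge c_0^2\kappa p/300\}$. The Chernoff bound gives $\PP(c_0\zeta\notin\Gamma_1)\le(e/300)^{p/2}<1/10$. If a test rejects with probability $x$ under \eqref{eq_mimic}, its worst type I error is at least $x$, and its worst type II error is at least $1-x-1/10$.

On the other hand, consider the Gaussian test that rejects when $|\gamma+\sigma Z|^2>\sigma^2(p+4\sqrt p)$. By Chebyshev's inequality, both of its errors are at most $1/8$ when the alternative has $|\gamma|^2\ge100\sigma^2\sqrt p$. Thus $\{0\}$ and $\Gamma_1$ are $\sigma$-separable with $\sigma^2=c_0^2\sqrt p\,h^{-1-\beta}/30000$. \qed

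\subsection{Proof of Theorem \ref{thm_multi}}

Call a pair of windows clean if neither window contains a date $\tau_k$, $1\le k\le K$. The trend is constant on each window of a clean pair, so Theorem \ref{thm_main} and Remark \ref{rmk_jump} apply to it. Define $\tilde T_i$ for every $i$ in the range of Algorithm \ref{algo}, flagged or not. There are at most $3n/h$ tests and estimators in all. With probability at least $1-\alpha$, all those on clean pairs succeed: a test is correct whenever the jump lies in $\Gamma_0\cup\Gamma_1$, and an estimator is within $103r$ whenever the jump lies in the domain of $T$. We work on this event.

The spacing condition gives $i_{k+1}-i_k\ge5$ and $5\le i_k\le\lfloor n/h\rfloor-4$. At $i=i_k$ both pairs are clean and have jump $\gamma_k$, which proves (i).

The windows $I_{i-2},\dots,I_{i+2}$ contain at most one date, so at least one of the two pairs at $i$ is clean. If $i$ is flagged, the jump of that pair lies outside $\Gamma_0$ and is therefore nonzero. A date $\tau_k$ then lies strictly between its two windows. Consequently $|i-i_k|\le1$ and $\gamma_k\notin\Gamma_0$, and $k$ is unique by the spacing condition. The pair $(I_{i-2},I_{i+2})$ is then clean with jump $\gamma_k$, which proves (ii).

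Flagged indices attached to the same break differ by at most $2$, and those attached to different breaks differ by at least $3$. Together with (i) and (ii), this proves (iii). \qed

\end{document}
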